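\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\eps}{\epsilon}
\newcommand{\z}{z_\epsilon}
\newcommand{\ty}{\tilde y}

\title{Optimal Rates of Averaging \\ for Nonuniformly Expanding Skew Products \\ and Fully Coupled Intermittent Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fast-slow systems
\[
x_{n+1}=x_n+\eps a(x_n,y_n,\eps),\qquad y_{n+1}=T_\eps y_n,
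\]
driven by a uniform family of nonuniformly expanding maps. We find the optimal rate of averaging in $L^q$, for every $q\ge1$ and every polynomial order of the return times. The rate does not depend on the dimension of $x$, and $a$ need only be Lipschitz.

We then let the fast map depend on $x_n$. For general uniform families, averaging fails. For intermittent maps whose parameter is a Lipschitz function of $x_n$, we prove averaging with optimal rates. The parameter may cross between the finite and infinite measure regimes.
\end{abstract}

\section{Introduction}

The averaging principle asserts that the slow variables $x_n\in\R^d$ of a fast-slow system stay close, for $n\le1/\eps$, to the solution of an ODE $\dot X=\bar a(X)$. The vector field $\bar a$ is the mean of $a$ with respect to an invariant measure for the fast dynamics. The error is measured by
\begin{equation}\label{eq-z}
\z=\sup_{t\in[0,1]}|x_{[t/\eps]}-X(t)|,\qquad X(0)=x_0,
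\end{equation}
regarded as a function of the fast initial condition $y_0$.

When the fast motion is a fixed, rapidly mixing process, $\z$ is of order $\eps^{1/2}$; see~\cite{Khasminskii66,Pene02}. The fully coupled problem, where the fast dynamics depends on $x_n$, goes back to Anosov~\cite{Anosov60}. It is well understood for uniformly expanding or hyperbolic fast dynamics through work of Kifer~\cite{Kifer04}, Dolgopyat~\cite{Dolgopyat05} and De~Simoi \& Liverani~\cite{DL18}, among others.

Korepanov, Kosloff \& Melbourne~\cite{KKM17} treated nonuniformly expanding fast dynamics in the intermediate case
\begin{equation}\label{eq-skew}
x_{n+1}=x_n+\eps a(x_n,y_n,\eps),\qquad y_{n+1}=T_\eps y_n.
\end{equation}
They assume that the return times of $T_\eps$ are bounded in $L^p$ for some $p>1$, and that both $a$ and $\partial_xa$ are Lipschitz. Apart from a term $S_\eps$ that measures statistical stability, their main result~\cite[Theorem~4.3]{KKM17} gives the rate $\eps^\kappa$ in $L^1$ with
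\[
\kappa=\frac{p-1}{2(p+d-1)}\quad(p>2),\qquad \kappa=\frac{(p-1)^2}{p(p+d-1)}\quad(p\le2).
\]
Inserting their later moment bounds~\cite{KKM18} into the same argument gives $\kappa=(p-1)/(\max\{p,2p-2\}+d)$. We know of no better rate for such families.

Our first result, Theorem~\ref{thm-NUE}, is that the rate in $L^q$ is $\eps^{\kappa(p,q)}$, where
\begin{equation}\label{eq-kappa}
\kappa(p,q)=\min\Bigl\{\frac12,\ 1-\frac1p,\ \frac{p-1}{q}\Bigr\}.
\end{equation}
This exponent is optimal for all $p>1$ and $q\ge1$. In particular, the rate in $L^1$ is $\eps^{1/2}$ as soon as $p\ge2$. No assumption on $\partial_xa$ is made, and we show that the term $S_\eps$ is necessary. The exponents~\eqref{eq-kappa} are those known for Birkhoff averages of a single observable~\cite{DM15,GM14,KKM18}. For one fixed mixing map, the concentration inequalities of Gou\"ezel \& Melbourne~\cite{GM14} offer another route to bounds of this type.

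One would most like to have the same theorem with $T_\eps$ replaced by $T_{x_n}$. That statement is false (Proposition~\ref{prop-counter}). Our second result, Theorem~\ref{thm-FC}, shows that it is true for the intermittent maps $T_g$ of Liverani, Saussol \& Vaienti~\cite{LSV99}, with parameter $g=\gamma(x_n)$. Here $a$ and $\gamma$ are merely Lipschitz, and $x_0$ is arbitrary. If $\gamma_*$ is the largest value of $\gamma$ along the averaged solution, then the rate in $L^1$ is
\[
\eps^{1/2},\qquad(\eps\log\eps^{-1})^{1/2},\qquad\eps^{1-\gamma_*},\qquad(\log\eps^{-1})^{-1}
\]
for $\gamma_*<\frac12$, $\gamma_*=\frac12$, $\frac12<\gamma_*<1$ and $\gamma_*\ge1$ respectively. Each of the four rates is attained.

As far as we know, even convergence is new in this fully coupled setting. The closest results concern intermittent maps whose parameters are prescribed in advance~\cite{KL21,LS16}, and uncoupled systems with infinite invariant measure~\cite{Phalempin24}. The main step is a change of variables with bounded Jacobian, after which the parameter at time $n$ depends only on the past itinerary. To construct it we follow graphs over the fast variable, as in the method of standard pairs~\cite{DL18,Dolgopyat05}, but no curvature estimates are needed. Our positive result for full coupling is confined to this family of maps, and we do not treat flows or invertible maps.

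\vspace{1ex}
The paper is arranged as follows. Section~\ref{sec-gen} contains the general estimates used for both theorems. Families of skew products are treated in Section~\ref{sec-NUE}, and fully coupled intermittent maps in Section~\ref{sec-FC}. Section~\ref{sec-opt} gives the matching lower bounds and Section~\ref{sec-counter} the counterexample. Appendix~\ref{sec-app} deals with regularity of the averaged vector field.

\paragraph{Notation}
Throughout, $0<\eps\le\frac13$ and $N=[1/\eps]$. The constants $C,c>0$ are independent of $\eps$ and may change from line to line. We write $A\asymp B$ if $cB\le A\le CB$, and $|\;|_q$ for the $L^q$ norm. Since $\z$ is bounded, we may always assume that $\eps$ is small. Finally,
\[
\cR_{p,q}(\eps)=\begin{cases}\eps^{\kappa(p,q)}(\log\eps^{-1})^{1/p},& q\le p=2\ \text{ or }\ q=p<2,\\ \eps^{\kappa(p,q)},&\text{otherwise.}\end{cases}
\]

\section{General estimates for averaging}\label{sec-gen}

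\subsection{Order functions}

The order function in~\cite{KKM17} involves a supremum over $x$, which causes the dependence on $d$. We evaluate along a single path instead, as in~\cite{Khasminskii66,Pene02}.

\begin{lemma}\label{lem-Gron}
Let $\bar a,a_0,a_1,\ldots:\R^d\to\R^d$ be bounded by $L$ and $L$-Lipschitz. Suppose that $x_{n+1}=x_n+\eps a_n(x_n)$ and $\dot X=\bar a(X)$, $X(0)=x_0$. Let
\[
G=\eps\max_{n\le N}\Bigl|\sum_{j<n}(a_j-\bar a)(\xi_j)\Bigr|,
\]
where either $\xi_j=X(j\eps)$ for all $j$, or $\xi_j=x_j$ for all $j$. Then $\z\le C(G+\eps)$ and $G\le C(\z+\eps)$, with $C$ depending only on $L$.
\end{lemma}

\begin{proof}
Write $X_j=X(j\eps)$. For $n\le N$,
\[
x_n-X_n=\eps\sum_{j<n}\bigl(a_j(x_j)-\bar a(X_j)\bigr)+O(\eps).
\]
For either choice of $\xi_j$, the $j$th summand differs from $(a_j-\bar a)(\xi_j)$ by at most $L|x_j-X_j|$. This gives the second inequality, and the first follows from the discrete Gronwall lemma.
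\end{proof}

\subsection{Estimating sums over excursions}

Let $(\cF_k)_{k\ge0}$ be a filtration on a probability space. Let $\sigma_k$ be $\cF_{k+1}$-measurable with $1\le\sigma_k\le N$, and set
\[
Q=\Bigl(\sum_{k<N}\sigma_k^2\Bigr)^{1/2}.
\]
In the applications, $\sigma_k$ is a truncated return time. The next lemma uses McLeish's decomposition of a mixingale~\cite{McLeish75}.

\begin{lemma}\label{lem-mix}
Let $q\ge1$, $\theta\in(0,1)$, $A\ge1$, $\beta\ge0$ and $K=\lceil\log N/\log\theta^{-1}\rceil$. Suppose that $D_0,\dots,D_{N-1}$ are bounded random vectors in $\R^d$ with
\begin{itemize}
\item[(i)] $|D_k-\E(D_k|\cF_{k+i})|\le A\theta^i\sigma_k$ for all $i\ge0$;
\item[(ii)] $|\E(D_k|\cF_{k-i})|\le A\theta^i+\beta$ for $0\le i\le\min\{k,K\}$.
\end{itemize}
Then $\bigl|\max_{n\le N}|\sum_{k<n}D_k|\bigr|_q\le C(A|Q|_q+N\beta)$, where $C$ depends only on $d,q,\theta$.
\end{lemma}

\begin{proof}
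Put $\cF_k=\cF_0$ for $k<0$ and $d_{k,i}=\E(D_k|\cF_{k+i+1})-\E(D_k|\cF_{k+i})$. By~(i),
\[
D_k=\E(D_k|\cF_{k-K})+\sum_{i\ge-K}d_{k,i}.
\]
The first term is at most $A\theta^{\min\{k,K\}}+\beta$ in norm, so its sum over $k<N$ is at most $CA+N\beta$.

For fixed $i$, the $d_{k,i}$ are martingale differences. They satisfy $|d_{k,i}|\le2A\theta^i\sigma_k$ for $i\ge0$, and $|d_{k,i}|\le2A\theta^{|i|-1}+2\beta$ for $-K\le i<0$. Apply the Burkholder-Davis-Gundy inequality~\cite{Burkholder73} for each $i$ and sum over $i$. The total is at most $CA|Q|_q+C(A+K\beta)N^{1/2}$. Finally, $Q\ge N^{1/2}$ and $K\le CN^{1/2}$.
\end{proof}

\begin{lemma}\label{lem-Q}
Let $p>1$ and $q\ge1$.
\begin{itemize}
\item[(a)] If $\E(\sigma_k^p|\cF_k)\le C$ for all $k$, then $\eps|Q|_q\le C\eps^{\kappa(p,q)}$.
\item[(b)] If $\bP(\sigma_k>t|\cF_k)\le Ct^{-p}$ for all $k$ and $t>0$, then $\eps|Q|_q\le C\cR_{p,q}(\eps)$.
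\end{itemize}
\end{lemma}

\begin{proof}
Since $\sigma_k\le N$, we have
\begin{equation}\label{eq-Ms}
\E(\sigma_k^s|\cF_k)\le M_s,\qquad M_s=C\ \ (s<p),\qquad M_s=CN^{s-p}\ \ (s>p),
\end{equation}
with $M_p=C$ in case~(a) and $M_p=C\log N$ in case~(b).

Let $q\ge2$. Rosenthal's inequality for nonnegative adapted variables \cite[Section~21]{Burkholder73}, applied to $\sum\sigma_k^2$, gives
\[
\E Q^q\le C\bigl((NM_2)^{q/2}+NM_q\bigr).
\]
The right-hand side is $O(N^{q/2}+N^{q+1-p})$ if $p>2$. It is $O(NM_2)$ if $p=q=2$, and $O(N^{q+1-p})$ in the remaining cases. These are the required bounds.

If $q<2\le p$, use $|Q|_q\le|Q|_2$. If $p\le q<2$, use $\E Q^q\le\sum_k\E\sigma_k^q\le NM_q$. If $q<p<2$, separate the terms with $\sigma_k\le R=N^{1/p}$ from the others. This gives
\[
|Q|_q\le C(NR^{2-p})^{1/2}+C(NR^{q-p})^{1/q}\le CN^{1/p}.\qedhere
\]
\end{proof}

\section{Families of nonuniformly expanding maps}\label{sec-NUE}

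\subsection{Uniformity assumptions}

We use the setting of~\cite[Section~4]{KKM17}. Let $(M,d_M)$ be a separable metric space of diameter at most $1$, with a finite Borel measure $m$. A nonsingular map $T:M\to M$ is \emph{nonuniformly expanding} if there are a set $Y\subset M$ of positive measure, a countable partition $\alpha$ of $Y$ and an integrable function $\tau:Y\to\Z^+$, constant on elements of $\alpha$, with the following properties. For some $\lambda>1$, $\eta\in(0,1]$, $C_0,C_1\ge1$, and all $y,y'$ in the same element of $\alpha$:
\begin{itemize}
\item[(1)] $F=T^\tau$ maps each element of $\alpha$ bijectively (mod $0$) onto $Y$;
\item[(2)] $d_M(Fy,Fy')\ge\lambda d_M(y,y')$;
\item[(3)] $d_M(T^\ell y,T^\ell y')\le C_0d_M(Fy,Fy')$ for $0\le\ell<\tau(y)$;
\item[(4)] the inverse Jacobian $\zeta$ of $F$ satisfies $|\log\zeta(y)-\log\zeta(y')|\le C_1d_M(Fy,Fy')^\eta$.
\end{itemize}
Let $m_Y$ be the normalised restriction of $m$ to $Y$, and $\mu\ll m_Y$ the $F$-invariant probability measure. The tower $\Delta=\{(y,\ell):y\in Y,\ 0\le\ell<\tau(y)\}$ carries the probability measure $\mu_\Delta=(\mu\times\text{counting})/\int\tau\,d\mu$. Its image under $(y,\ell)\mapsto T^\ell y$ is the $T$-invariant measure $\nu$.

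\begin{defn}
Let $p>1$. Nonuniformly expanding maps $T_\eps$, $\eps\in[0,\eps_0)$, form a \emph{uniform family of order $p$} if $\lambda,\eta,C_0,C_1$ are independent of $\eps$ and $\sup_\eps\int\tau_\eps^p\,dm_{Y_\eps}<\infty$. The family has \emph{weak order $p$} if the last condition is relaxed to $\sup_\eps m_{Y_\eps}(\tau_\eps>n)\le Cn^{-p}$.
\end{defn}

Consider the system~\eqref{eq-skew}, where
\[
|a|\le L,\qquad|a(x,y,\eps)-a(x',y',\eps)|\le L\bigl(|x-x'|+d_M(y,y')^\eta\bigr).
\]
Put $\bar a_\eps(x)=\int a(x,y,\eps)\,d\nu_\eps(y)$ and $v_x(y)=a(x,y,\eps)-\bar a_\eps(x)$. Let $X$ solve $\dot X=\bar a_0(X)$, $X(0)=x_0$, and define
\[
\delta_\eps=\eps\max_{n\le N}\Bigl|\sum_{j<n}v_{X(j\eps)}(y_j)\Bigr|,\qquad
S_\eps=\sup_{t\in[0,1]}\Bigl|\int_0^t(\bar a_\eps-\bar a_0)(X(s))\,ds\Bigr|.
\]

\begin{thm}\label{thm-NUE}
Let $T_\eps$ be a uniform family of order $p>1$. Let $q\ge1$ and $\kappa=\kappa(p,q)$. Then $|\delta_\eps|_{L^q(\nu_\eps)}\le C\eps^\kappa$, and
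\[
cS_\eps-C\eps^\kappa\le|\z|_{L^q(\nu_\eps)}\le C(S_\eps+\eps^\kappa).
\]
For families of weak order $p$, the same holds with $\cR_{p,q}(\eps)$ in place of $\eps^\kappa$.
\end{thm}

\begin{rmk}
In particular, averaging holds in $L^q(\nu_\eps)$ if and only if $S_\eps\to0$. Under the hypotheses of~\cite{KKM17}, our $S_\eps$ is bounded by a constant multiple of the quantity with that name there. The theorem applies to the examples in~\cite[Section~5]{KKM17}: intermittent maps, Collet-Eckmann maps and Viana maps. For families of every order, it gives $O(S_\eps+\eps^{1/2})$ in every $L^q(\nu_\eps)$, where~\cite{KKM17} loses an arbitrarily small power of $\eps$.
\end{rmk}

\subsection{Estimates for the induced map}

Let $P$ be the transfer operator of $F$ with respect to $m_Y$. Let $\cC$ be the set of probability densities $\rho$ on $Y$ with
\[
|\log\rho(y)-\log\rho(y')|\le C_2d_M(y,y')^\eta,\qquad C_2=2C_1/(1-\lambda^{-\eta}).
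\]
Such densities lie between $e^{-C_2}$ and $e^{C_2}$. The following facts are contained in~\cite[Theorem~2.1, Proposition~2.5 and the proof of Proposition~3.1]{KKM19}. They use only conditions (1), (2) and~(4).

\begin{lemma}\label{lem-GM}
If $\rho\in\cC$ and $I\in\alpha$, then $P(1_I\rho)/\int_I\rho\,dm_Y\in\cC$. The density $h=d\mu/dm_Y$ lies in $\cC$, and $|P^i\rho-h|_\infty\le C\theta^i$ for all $\rho\in\cC$, $i\ge0$. The constants $C$ and $\theta\in[\lambda^{-\eta},1)$ depend only on $\lambda,\eta,C_1$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm-NUE}}

Apply Lemma~\ref{lem-Gron} with $a_j=a(\cdot,y_j,\eps)$, $\bar a=\bar a_0$ and the first choice of $\xi_j$. Comparing Riemann sums with integrals gives $|G-S_\eps|\le\delta_\eps+C\eps$. Hence it suffices to estimate $\delta_\eps$. We drop $\eps$ from the notation for the fast map.

Work on $(\Delta,\mu_\Delta)$, with $y_j=T^{\ell+j}y$. Define
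\[
t_0=\tau(y)-\ell,\qquad\tau_k=\tau(F^{k+1}y),\qquad t_{k+1}=t_k+\tau_k,\qquad\sigma_k=\min\{\tau_k,N\}.
\]
Then $y_{t_k}=F^{k+1}y$. Let $\cF_k$ be generated by $\ell$ and by the elements of $\alpha$ containing $y,\dots,F^ky$. The time $t_k$ is $\cF_k$-measurable. By Lemma~\ref{lem-GM}, the conditional density of $y_{t_k}$ given $\cF_k$ lies in $\cC$. So Lemma~\ref{lem-Q} applies, and $\E(\tau_k|\cF_k)\le C$.

Set
\[
V_x=\sum_{i<\tau}v_x\circ T^i,\qquad\xi_k=X(\min\{\eps t_k,1\}),\qquad D_k=1_{\{\tau_k\le N\}}V_{\xi_k}(y_{t_k}).
\]
Note that $\int V_x\,d\mu=0$. Split a sum over $j<n\le N$ into an initial segment, complete excursions $[t_k,t_{k+1})$, and a final segment. The final segment contributes at most $2L\max_k\sigma_k\le2LQ$. Replacing $X(j\eps)$ by $\xi_k$ on a complete excursion costs at most $2L^2\eps\tau_k^2$. These excursions have total length at most $N$, so the total cost is at most $2L^2\max_k\sigma_k$. Therefore
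\begin{equation}\label{eq-split}
\delta_\eps\le C\eps\min\{t_0,N\}+C\eps Q+\eps\max_{n\le N}\Bigl|\sum_{k<n}D_k\Bigr|.
\end{equation}
Since $\bP(t_0>n)\le\int(\tau-n)_+\,d\mu\le Cn^{1-p}$, we have $\E\min\{t_0,N\}^q\le C(\log N+N^{q+1-p})$. So the first term in~\eqref{eq-split} is $O(\eps^\kappa)$ in $L^q$.

It remains to verify the hypotheses of Lemma~\ref{lem-mix}. Condition~(i) for $i=0$ follows from $|D_k|\le2L\sigma_k$ and $\E(\sigma_k|\cF_k)\le C$. Let $i\ge1$. On an atom of $\cF_{k+i}$, both $\tau_k$ and $\xi_k$ are constant, and $y_{t_{k+1}}$ varies by at most $\lambda^{1-i}$. By~(3), $D_k$ varies by at most $C\lambda^{-\eta i}\sigma_k$. This proves~(i).

For~(ii), replace $\xi_k$ by $\xi=\xi_{k-i}$ in $D_k$. The error is at most $2L^2\eps\sigma_k(t_k-t_{k-i})$, and its conditional expectation given $\cF_{k-i}$ is at most $Ci\eps$. If $\rho$ is the conditional density of $y_{t_{k-i}}$, then the main term is
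\[
\int_{\{\tau\le N\}}V_\xi\,P^i\rho\,dm_Y=-\int_{\{\tau>N\}}V_\xi\,d\mu+O(\theta^i)=O(N^{1-p}+\theta^i).
\]
So~(ii) holds with $A=C$ and $\beta=C(\eps\log N+\eps^{p-1})\le C\eps^\kappa$. Lemmas~\ref{lem-mix} and~\ref{lem-Q} complete the proof.\qed

\section{Fully coupled intermittent maps}\label{sec-FC}

For $g>0$, define $T_g:(0,1]\to(0,1]$ by
\[
T_gy=\begin{cases}y\bigl(1+(2y)^g\bigr),&y\le\frac12,\\2y-1,&y>\frac12.\end{cases}
\]
In this section $m$ is Lebesgue measure. The physical measure $\nu_g$ is absolutely continuous for $g<1$, and is the Dirac mass at $0$ for $g\ge1$. We consider
\begin{equation}\label{eq-FC}
x_{n+1}=x_n+\eps a(x_n,y_n),\qquad y_{n+1}=T_{\gamma(x_n)}y_n.
\end{equation}
Here $a:\R^d\times[0,1]\to\R^d$ is bounded by $L$ and $L$-Lipschitz, and $\gamma:\R^d\to[\gamma_-,\gamma_+]$ is $L$-Lipschitz, with $0<\gamma_-\le\gamma_+<\infty$. The averaged vector field $\bar a(x)=\int a(x,y)\,d\nu_{\gamma(x)}(y)$ is Lipschitz by Lemma~\ref{lem-rho} below. Hence $X$ and $\z$ are well defined.

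\begin{thm}\label{thm-FC}
(a) Let $x_0\in\R^d$ and $\gamma_*=\max_{t\in[0,1]}\gamma(X(t))$. Then
\[
\int_0^1\z\,dm\le C\begin{cases}\eps^{1/2},&\gamma_*<\frac12,\\(\eps\log\eps^{-1})^{1/2},&\gamma_*=\frac12,\\\eps^{1-\gamma_*},&\frac12<\gamma_*<1,\\(\log\eps^{-1})^{-1},&\gamma_*\ge1.\end{cases}
\]
(b) If $\gamma\le1/p$ everywhere for some $p>1$, then $|\z|_{L^q(m)}\le C\cR_{p,q}(\eps)$ for all $q\ge1$.
\end{thm}

The proof occupies the rest of this section. All constants depend only on $d,L,\gamma_\pm$ and, where they appear, $p,q,\gamma_*$. In particular, the estimates allow $\gamma$ to depend on $\eps$.

\subsection{Estimates for nonstationary orbits}

The \emph{itinerary} of an orbit is given by $w_j=0$ if $y_j\le\frac12$ and $w_j=1$ otherwise. Cutting a word after each $1$ divides it into \emph{blocks}, whose lengths we denote by $\tau_0,\tau_1,\dots$. The last block of a finite word may contain no~$1$.

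Given $w\in\{0,1\}^n$, $\omega\in[\gamma_-,\gamma_+]^n$ and $y\in(0,1]$, there is a unique orbit $y_{j+1}=T_{\omega_j}y_j$ with itinerary $w$ and endpoint $y_n=y$. Put
\[
J(w,\omega,y)=\frac{\partial y_0}{\partial y}=\prod_{j<n}T_{\omega_j}'(y_j)^{-1}.
\]
When $w_j=0$, write $u_j=(2y_j)^{\omega_j}$. Then $y_{j+1}=y_j(1+u_j)$ and $T'_{\omega_j}(y_j)=1+(1+\omega_j)u_j$.

\begin{prop}\label{prop-run}
Let $w=0^n$ and $s\in[\gamma_-,\gamma_+]$.
\begin{itemize}
\item[(a)] $\sum_{j<n}u_jy_j^{-s}\asymp y_0^{-s}-y_n^{-s}$.
\item[(b)] If all $\omega_j\le s$, then $y_0\le C(1+n)^{-1/s}$. If all $\omega_j\ge s$ and $y_n>\frac12$, then $y_0\ge c(1+n)^{-1/s}$.
\item[(c)] $\sum_{j<n}u_j(1+|\log y_j|)\le C\log^2(2+n)$.
\end{itemize}
\end{prop}

\begin{proof}
Part~(a) holds since $1-(1+u)^{-s}\asymp u$ for $u\in(0,1]$. Part~(b) follows, because $u_jy_j^{-s}\ge2^s$ if $\omega_j\le s$, and $u_jy_j^{-s}\le2^s$ if $\omega_j\ge s$.

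In~(c), each term is at most $Cy_j^{\gamma_-/2}$. So the terms with $y_j\le(2+n)^{-2/\gamma_-}$ have bounded sum. For the others, use $1+|\log y_j|\le C\log(2+n)$ and $u_j\le2\log(y_{j+1}/y_j)$.
\end{proof}

By~(b), if the first $n\ge1$ parameters of an orbit lie in $[s',s]\subset[\gamma_-,\gamma_+]$, then
\begin{equation}\label{eq-tail}
y_0<cn^{-1/s'}\ \Longrightarrow\ \tau_0>n\ \Longrightarrow\ y_0\le Cn^{-1/s}.
\end{equation}

\begin{lemma}\label{lem-dist}
(a) Fix $w$ and $y$. Let $\omega$ depend smoothly on a variable $t$, with $|\dot\omega_j|\le\delta_l$ for $j$ in the $l$th block. Then
\[
\Bigl|\frac d{dt}\log y_j\Bigr|\le C(1+|\log y_j|)\max_l\delta_l,\qquad
\Bigl|\frac d{dt}\log J\Bigr|\le C\sum_l\delta_l\log^2(2+\tau_l).
\]
In particular, $|\dot y_j|\le C\max_l\delta_l$.

(b) $|\partial_y\log J|\le C/y$. If $w$ ends with $1$, then $|\partial_y\log J|\le C$.
\end{lemma}

\begin{proof}
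Let both $\omega$ and $y$ depend on $t$, and put $e_j=\frac d{dt}\log y_j$. Differentiation gives
\begin{align}
(1+\hat u_j)e_j&=e_{j+1}-\hat u_j\,\dot\omega_j\,\omega_j^{-1}\log2y_j&&\text{if }w_j=0,\label{eq-e0}\\
e_j&=\frac{y_{j+1}}{1+y_{j+1}}\,e_{j+1}&&\text{if }w_j=1,\label{eq-e1}
\end{align}
where $\hat u_j=\omega_ju_j/(1+u_j)\asymp u_j$.

If $e_n=0$, then $|e_j|\le\gamma_-^{-1}(1+|\log y_j|)\max_l\delta_l$ by backward induction. Indeed, \eqref{eq-e0} expresses $e_j$ as a convex combination of $e_{j+1}$ and $-\dot\omega_j\omega_j^{-1}\log2y_j$, and $y_j\le y_{j+1}$ in that case. In~\eqref{eq-e1}, use $y(1+|\log y|)\le1$.

Next, \eqref{eq-e0} gives $\hat u_j|e_j|\le|e_{j+1}|-|e_j|+u_j|\dot\omega_j\log2y_j|$, and \eqref{eq-e1} gives $0\le|e_{j+1}|-|e_j|$. Summing over $j$,
\begin{equation}\label{eq-tele}
\sum_{w_j=0}u_j|e_j|\le C|e_n|+C\sum_{w_j=0}u_j|\dot\omega_j|(1+|\log y_j|).
\end{equation}
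Also, $|\frac d{dt}\log T'_{\omega_j}(y_j)|\le Cu_j\bigl(|e_j|+|\dot\omega_j|(1+|\log y_j|)\bigr)$ when $w_j=0$. Hence $|\frac d{dt}\log J|$ is bounded by a multiple of the right-hand side of~\eqref{eq-tele}.

Part~(a) now follows from Proposition~\ref{prop-run}(c). For~(b), take $\dot\omega=0$ and $e_n=1/y$. If $w_{n-1}=1$, then $|e_{n-1}|\le1$, and we apply the bound to the word without its last letter.
\end{proof}

For a constant parameter $g$, let $\tau=\tau_0$ and $F_g=T_g^\tau$. By Lemma~\ref{lem-dist}(b), conditions (1)--(4) hold on $Y=(0,1]$ with $\lambda=2$, $C_0=\eta=1$, and with $C_1$ equal to the constant in that lemma. So Lemma~\ref{lem-GM} applies uniformly in $g\in[\gamma_-,\gamma_+]$, whether or not $\tau$ is integrable. Write $P_g$ for the transfer operator and $\mu_g=h_gm$ for the invariant measure. Define $\rho_g$ by
\[
\int\phi\,\rho_g\,dm=\int\sum_{\ell<\tau}\phi\circ T_g^\ell\,d\mu_g\qquad(\phi\ge0).
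\]
For $g<1$, the measure $\nu_g$ is the normalisation of $\rho_gm$.

\begin{lemma}\label{lem-rho}
(a) For $g\in[\gamma_-,\gamma_+]$, we have $\rho_g(y)\asymp y^{-g}$ and $|\partial_g\rho_g(y)|\le Cy^{-g}(1+|\log y|)^2$.

(b) The vector field $\bar a$ is Lipschitz with constant $C$, and $|\bar a(x)-a(x,0)|\le C(1-\gamma(x))_+$.
\end{lemma}

The proof is given in Appendix~\ref{sec-app}.

\subsection{Decoupling}

An \emph{adapted system} is specified by a function $\xi$ from finite words to $\R^d$. Its orbits are defined recursively by
\[
\xi_n=\xi(w_0\cdots w_{n-1}),\qquad\omega_n=\gamma(\xi_n),\qquad\ty_{n+1}=T_{\omega_n}\ty_n,
\]
where $w$ is the itinerary of $\ty$. Put $b=\min\{\frac12,1/\gamma_+\}$. Let $\hat\eps=\eps$ if $\gamma_+<1$, and $\hat\eps=\eps^b$ otherwise.

\begin{lemma}\label{lem-dec}
For small $\eps$, there are an adapted system and a measurable bijection $\Psi$ of $(0,1]$ with $\Psi_*m\le Cm$ such that the following hold.
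\begin{itemize}
\item[(a)] If $\ty_0=\Psi(y_0)$, then $|x_n-\xi_n|+|y_n-\ty_n|\le C\hat\eps$ for all $n\le N$.
\item[(b)] Along every adapted orbit, $|\xi_j-\xi_i|\le C(\eps\min\{|j-i|,N\}+\hat\eps)$ for all $i,j$.
\end{itemize}
\end{lemma}

\begin{proof}
For a word $w$ of length $n\le N$, let $I_w$ be the set of $y_0$ whose orbit under~\eqref{eq-FC} has itinerary $w$. Write $\gamma_j=\gamma(x_j)$ and $u_j=(2y_j)^{\gamma_j}$ if $w_j=0$. In this proof, we also set $u_j=1$ if $w_j=1$. A dot denotes the almost everywhere derivative with respect to $y_0$.

For $j<n$, let $i(j)$ be the number of ones among $w_j,\dots,w_{n-1}$. Let $\ell(j)\ge0$ be the number of consecutive zeros of $w$ starting at position $j$. Define
\[
\Theta(w)=\sum_{j<n}2^{-i(j)}(1+\ell(j))^{-1/\gamma_+}.
\]
Within a block, $i(j)$ is constant and $\ell(j)$ takes distinct values. Hence $\Theta(w)\le C$ if $\gamma_+<1$, and $\Theta(w)\le CN^{1-b}$ always. Thus $\eps\Theta(w)\le C\hat\eps$.

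\vspace{1ex}\noindent\emph{Step 1: Markov structure.}
We show by induction on $n$ that $I_w$ is an interval on which $x_j,y_j$ ($j\le n$) are Lipschitz, that $y_n$ maps $I_w$ increasingly onto $(0,1]$, and that
\begin{equation}\label{eq-exp}
\dot y_{j+1}\ge(1+u_j)\dot y_j\qquad(j<n).
\end{equation}
Assume this for $w$. We have $\dot x_0=0$ and $|\dot x_{j+1}|\le(1+L\eps)|\dot x_j|+L\eps\dot y_j$, so
\begin{equation}\label{eq-xdot}
|\dot x_n|\le Le^L\eps\sum_{j<n}\dot y_j.
\end{equation}
In particular, the slope $\phi_n=|\dot x_n|/\dot y_n$ is at most $Le^L$.

By~\eqref{eq-exp}, $\dot y_j/\dot y_n\le2^{-i(j)}y_j/y_{j+\ell(j)}$. By Proposition~\ref{prop-run}(b), $y_j\le C(1+\ell(j))^{-1/\gamma_+}$. Moreover, $y_{j+\ell(j)}>\frac12$ if $i(j)\ge1$, while $y_{j+\ell(j)}=y_n$ if $i(j)=0$. In both cases, $y_n\dot y_j/\dot y_n$ and the length of $y_j(I_w)$ are at most $C$ times the $j$th term of $\Theta(w)$. So~\eqref{eq-xdot} yields
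\begin{equation}\label{eq-osc}
\phi_ny_n\le C\eps\Theta(w),\qquad\operatorname{diam}x_n(I_w)\le C\eps\Theta(w).
\end{equation}

Where $y_n>\frac12$, we have $\dot y_{n+1}=2\dot y_n$. Where $y_n\le\frac12$, we have $|\partial_gT_g(y_n)|=u_ny_n|\log2y_n|$ at $g=\gamma_n$, so
\begin{equation}\label{eq-err}
\bigl|\dot y_{n+1}/\dot y_n-T'_{\gamma_n}(y_n)\bigr|\le Lu_n\phi_ny_n|\log2y_n|.
\end{equation}
Since $\phi_n$ is bounded, $\phi_ny_n|\log2y_n|\le C(\phi_ny_n)^{1/2}\le C\hat\eps^{1/2}$. For small $\eps$, the right-hand side of~\eqref{eq-err} is therefore at most $\gamma_-u_n$. This gives~\eqref{eq-exp} for $j=n$. The limits of the branches of $T_g$ at their endpoints are $0$ and $1$ for every $g$. Hence $y_{n+1}$ maps each of $I_{w0}$ and $I_{w1}$ onto $(0,1]$, completing the induction.

\vspace{1ex}\noindent\emph{Step 2: the feedback changes the Jacobian by a bounded factor.}
By~\eqref{eq-exp},
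\[
\phi_{j+1}\le\frac{\phi_j+C\eps}{1+u_j}\le\phi_j-\tfrac12u_j\phi_j+C\eps.
\]
Summation gives $\sum_{j<N}u_j\phi_j\le C$. The two quantities compared in~\eqref{eq-err} are at least $1$, so their logarithms differ by at most $Cu_n\phi_n$. Consequently, on $I_w$ with $w$ of length $N$,
\begin{equation}\label{eq-Jac}
1/\dot y_N\asymp J(w,(\gamma_j),y_N).
\end{equation}

\noindent\emph{Step 3: the adapted system.}
For $w$ of length $n\le N$, let $\xi(w)$ be the value of $x_n$ at the right endpoint of $I_w$. For longer words, put $\xi(w)=\xi(w_0\cdots w_{N-1})$. By~\eqref{eq-osc}, $|x_n-\xi_n|\le C\hat\eps$ for $n\le N$ whenever the true and adapted orbits share their itinerary. Every word of length $N$ is the itinerary of a true orbit, so~(b) follows.

Let $\Psi(y_0)$ be the initial point of the adapted orbit with the same itinerary $w$ of length $N$ and with $\ty_N=y_N$. This defines a bijection. Interpolate linearly between the parameter sequences $(\gamma_j)$ and $(\omega_j)$. Lemma~\ref{lem-dist}(a) gives $|y_n-\ty_n|\le C\hat\eps$, proving~(a).

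For $j$ in the $l$th block of $w$, \eqref{eq-osc} gives more precisely
\[
|\gamma_j-\omega_j|\le\delta_l=C\eps\sum_{k\le l}2^{k-l}\tau_k^{1-b}.
\]
Now $\tau_k^{1-b}\log^2(2+\tau_l)\le C(\tau_k+\tau_l)$ and $\sum_l\tau_l=N$. Therefore $\sum_l\delta_l\log^2(2+\tau_l)\le C$. By Lemma~\ref{lem-dist}(a) and~\eqref{eq-Jac},
\[
\Psi'=J(w,\omega,y_N)\,\dot y_N\asymp1\quad\text{on }I_w.\qedhere
\]
\end{proof}

From now on, $\bP$ and $\E$ refer to the adapted system with $\ty_0$ uniformly distributed. Let $\tau_k$ be its block lengths, $t_k=\sum_{l<k}\tau_l$ and $\cF_k=\sigma(\tau_0,\dots,\tau_{k-1})$. On an atom of $\cF_k$, the word $w$ and the parameters $\omega$ up to time $t_k$ are fixed. The conditional density of $\ty_{t_k}$ is therefore proportional to $J(w,\omega,\cdot)$. By Lemma~\ref{lem-dist}(b), it lies in $\cC$. In particular, \eqref{eq-tail} gives
\begin{equation}\label{eq-ctail}
\bP(\tau_k>n|\cF_k)\le Cn^{-1/s}\qquad\text{if }\gamma\le s\le\gamma_+.
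\end{equation}

\subsection{Estimating the order function}

For $v:\R^d\times[0,1]\to\R^d$, write $G_v=\eps\max_{n\le N}|\sum_{j<n}v(x_j,y_j)|$.

\begin{lemma}\label{lem-sum}
Let $v$ be bounded by $B$ and $B$-Lipschitz, with $\int v(x,\cdot)\rho_{\gamma(x)}\,dm=0$ for all $x$. For small $\eps$, the following hold.
\begin{itemize}
\item[(a)] If $p>1$ and $\gamma\le1/p+1/\log N$, then $|G_v|_{L^q(m)}\le CB\,\cR_{p,q}(\eps)$ for all $q\ge1$.
\item[(b)] If $r\in(0,1)$ and $v(x,y)=0$ for $y\le r$, then $|G_v|_{L^1(m)}\le CB\,r^{-2\gamma_+}\eps^{b/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Normalise so that $B=1$. In case~(a), we may take $\gamma_-\le1/p$ and $\gamma_+=(1+1/p)/2$, so that $\hat\eps=\eps$. Then~\eqref{eq-ctail} with $s=1/p+1/\log N$ gives $\bP(\tau_k>n|\cF_k)\le Cn^{-p}$ for $n\le N$. Similarly, $\int_{\{\tau>N\}}\tau\,dm\le CN^{1-p}$ for each map $T_{\gamma(x)}$. Put $R=\infty$ in this case.

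In case~(b), put $R=Cr^{-\gamma_+}$. By Proposition~\ref{prop-run}(b), a block of any orbit contains at most $R$ points larger than $r$.

In both cases, set
\[
\sigma_k=\min\{\tau_k,N,R\},\qquad D_k=1_{\{\tau_k\le N\}}\sum_{t_k\le j<t_{k+1}}v(\xi_j,\ty_j).
\]
Then $|D_k|\le\sigma_k$ and $\E(\sigma_k|\cF_k)\le M_1$, where $M_1=C$ in case~(a) and $M_1=R$ in case~(b). By Lemma~\ref{lem-dec},
\begin{equation}\label{eq-Gv}
|G_v|_{L^q(m)}\le C\hat\eps+C\eps|Q|_q+C\eps\Bigl|\max_{n\le N}\Bigl|\sum_{k<n}D_k\Bigr|\,\Bigr|_q.
\end{equation}

We verify the hypotheses of Lemma~\ref{lem-mix} with $A=CM_1$. Condition~(i) is clear for $i=0$. For $i\ge1$, on an atom of $\cF_{k+i}$ the $\xi_j$ in the $k$th block are constant and the $\ty_j$ vary by at most $2^{1-i}$. This proves~(i).

For~(ii), let $i\le\min\{k,K\}$ and condition on an atom of $\cF_{k-i}$. Let $\rho\in\cC$ be the density of $\ty_{t_{k-i}}$, and put $\xi=\xi_{t_{k-i}}$, $g=\gamma(\xi)$. We compare with the \emph{frozen} system, which starts from the same density $\rho$ but keeps $\xi_j=\xi$. Its quantities are marked with a star. Let $V=\sum_{\ell<\tau}v(\xi,T_g^\ell\,\cdot)$. Then $|V|\le\min\{\tau,R\}$ and $\int V\,d\mu_g=0$, so by Lemma~\ref{lem-GM},
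\begin{equation}\label{eq-frozen}
|\E^*D_k^*|=\Bigl|\int_{\{\tau\le N\}}V\,P_g^i\rho\,dm\Bigr|\le CM_1\theta^i+C\int_{\{\tau>N\}}\min\{\tau,R\}\,dm.
\end{equation}

In both systems, parametrise orbits by the word $w$ formed by the next $i+1$ blocks and by the endpoint $y$. The two laws of $(w,y)$ have densities $\pi$ and $\pi^*$, each equal to $J$ times the value of $\rho$ at the starting point. Let $n$ be the length of $w$ and put $H=\hat\eps+\eps\min\{n,N\}$. By Lemma~\ref{lem-dec}(b), $|\xi_j-\xi|\le CH$ along $w$. Hence, for the same $(w,y)$, Lemma~\ref{lem-dist}(a) gives
\[
|D_k-D_k^*|\le C\sigma_kH,\qquad|\log(\pi/\pi^*)|\le C(i+1)H\log^2(2+n).
\]
Since $i\le C\log N$, and $H\ge\frac12$ when $n>N$,
\[
|\pi-\pi^*|\le(\pi+\pi^*)\min\{1,|\log(\pi/\pi^*)|\}\le C(\pi+\pi^*)H\log^3N.
\]
It follows that
\begin{equation}\label{eq-comp}
|\E D_k-\E^*D_k^*|\le C\log^3N\,(\E+\E^*)\Bigl[\sigma_k\Bigl(\hat\eps+\eps\sum_{l=k-i}^k\min\{\tau_l,N\}\Bigr)\Bigr].
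\end{equation}
The conditional tail bounds for the $\tau_l$ hold in both systems.

In case~(a), the expectation of $\sigma_k\min\{\tau_l,N\}$ is bounded for $l<k$. For $l=k$, it is at most $CN^{(2-p)_+}\log N$ by~\eqref{eq-Ms}. So~\eqref{eq-frozen} and~\eqref{eq-comp} give~(ii) with
\[
\beta=C\eps^{\min\{1,p-1\}}\log^5N\le C\eps^{\kappa(p,q)}.
\]
Part~(a) follows from~\eqref{eq-Gv} and Lemmas~\ref{lem-mix} and~\ref{lem-Q}(b).

In case~(b), we have $\sigma_k\le R$, and the expectation of $\min\{\tau_l,N\}$ is at most $CN^{1-b}$. The last integral in~\eqref{eq-frozen} is at most $CR\eps^b$. So~(ii) holds with $\beta=CR\eps^b\log^4N$. Since $Q\le RN^{1/2}$, we obtain $|G_v|_{L^1(m)}\le C(R^2\eps^{1/2}+R\eps^b\log^4N)$, which implies~(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm-FC} for $\gamma_*<1$}

By Lemma~\ref{lem-rho}(b) and Lemma~\ref{lem-Gron} with $\xi_j=x_j$,
\begin{equation}\label{eq-zG}
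\z\le C(G_{a-\bar a}+\eps).
\end{equation}
So Lemma~\ref{lem-sum}(a) proves part~(b) of the theorem, even under the weaker assumption $\gamma\le1/p+1/\log N$.

Now let $\gamma_*<1$ and $p=1/\gamma_*$. Replace $\gamma$ by $\min\{\gamma,\gamma_*+1/\log N\}$. This does not change $X$. Let $\z'$ be the error for the modified system, so that $|\z'|_q\le C\cR_{p,q}(\eps)$. If $\z'\le1/(L\log N)$, then the modification is never active along the orbit, and $\z=\z'$. Since $\z\le2L$, Chebyshev's inequality gives
\[
|\z|_1\le|\z'|_1+C|\z'|_2^2\log^2N\le C\cR_{p,1}(\eps)+C\eps^{\min\{1,p-1\}}\log^3N\le C\cR_{p,1}(\eps).
\]
This proves the first three cases of part~(a).\qed

\subsection{Proof of Theorem~\ref{thm-FC} for $\gamma_*\ge1$}

We may assume that $\gamma_-\le1\le\gamma_+$. Put $r=\eps^{b/(4+8\gamma_+)}$. Let $\chi(y)$ be $0$ for $y\le r$, $1$ for $y\ge2r$, and affine in between. Define
\[
\bar a_r(x)=\frac{\int a(x,\cdot)\,\chi\,\rho_{\gamma(x)}\,dm}{\int\chi\,\rho_{\gamma(x)}\,dm}.
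\]
Then $a-\bar a=v_1+v_2+v_3$, where
\[
v_1=(a-\bar a_r)\chi,\qquad v_2=(\bar a_r-\bar a)\chi,\qquad v_3=(a-\bar a)(1-\chi).
\]
By~\eqref{eq-zG}, it suffices to show that each $G_{v_i}$ is $O(1/\log N)$ in $L^1(m)$. Lemma~\ref{lem-rho}(b) gives
\begin{equation}\label{eq-near0}
|a(x,y)-\bar a(x)|\le Ly+C(1-\gamma(x))_+.
\end{equation}

\noindent\emph{The term $v_1$.}
By Lemma~\ref{lem-rho}(a), $\bar a_r$ has Lipschitz constant at most $C\log^2r^{-1}$. So Lemma~\ref{lem-sum}(b) applies with $B=C/r$, and $|G_{v_1}|_1\le C\eps^{b/4}$.

\vspace{1ex}\noindent\emph{The term $v_2$.}
Let $g=\gamma(x)$. If $g\ge1$, then by~\eqref{eq-near0} and Lemma~\ref{lem-rho}(a),
\[
|\bar a_r(x)-\bar a(x)|\le C\,\frac{\int_r^1y^{1-g}\,dy}{\int_r^1y^{-g}\,dy}\le\frac C{\log r^{-1}},
\]
because the ratio is decreasing in $g$. If $g<1$, then $\int(a-\bar a)\rho_g\,dm=0$, so
\[
|\bar a_r(x)-\bar a(x)|\le C\,\frac{\int_0^{2r}(y+1-g)y^{-g}\,dy}{\int_{2r}^1y^{-g}\,dy}\le C\,\frac{r^{1-g}}{r^{1-g}\int_{2r}^1y^{-1}\,dy}\le\frac C{\log r^{-1}}.
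\]
Hence $G_{v_2}\le C/\log N$.

\vspace{1ex}\noindent\emph{The term $v_3$.}
Let $W_k$ be the sum of $(1-\omega_j)_+$ over those $j<N$ in the $k$th block for which $\ty_j\le3r$. By~\eqref{eq-near0} and Lemma~\ref{lem-dec},
\[
|G_{v_3}|_1\le Cr+C\eps\,\E\sum_{k:\,t_k<N}W_k.
\]
Also, $\sum_{k:\,t_k<N}\min\{\tau_k,N\}\le2N$ and $\{t_k<N\}\in\cF_k$. So it is enough to prove that
\begin{equation}\label{eq-W}
\E(W_k|\cF_k)\le\frac C{\log N}\,\E(\min\{\tau_k,N\}|\cF_k).
\end{equation}

Condition on an atom of $\cF_k$. Write
\[
y=\ty_{t_k},\qquad g=\omega_{t_k},\qquad s=\min\{g,1\},\qquad U=(1-s)\log N,\qquad n_0=[N/\log N].
\]
By Lemma~\ref{lem-dec}(b), the next $n_0$ parameters are within $C/\log N$ of $g$. So~\eqref{eq-tail} gives $\bP(\tau_k>n)\asymp n^{-1/g}$ for $1\le n\le n_0$. For $n\le N^{1/(2+U)}$ we have $n^{-1/g}\ge n^{-1/s}\ge c/n$. Summing over these $n$,
\[
\E\min\{\tau_k,N\}\ge\frac{c\log N}{1+U}.
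\]
It remains to show that $\E W_k\le C/(1+U)$. We use $(1-\omega_j)_+\le(1-s)+(s-\omega_j)_+$.

The term $1-s$ is nonzero only if $s=g<1$. The orbit increases within a block, so $W_k=0$ unless $y\le3r$. Hence this term contributes at most
\begin{align*}
(1-g)\sum_{0\le n<N}\bP(y\le3r,\ \tau_k>n)&\le C(1-g)\Bigl(r+\int_0^\infty\min\{r,t^{-1/g}\}\,dt+Nn_0^{-1/g}\Bigr)\\
&\le C\bigl(r^{1-g}+Un_0^{1-1/g}\bigr)\le C(1+U)e^{-cU}.
\end{align*}

For the other term, note that if $\ty_j\le3r$, then
\[
c(s-\omega_j)_+\log N\le(s-\omega_j)_+|\log2\ty_j|\le(2\ty_j)^{\omega_j-s}\le u_j\ty_j^{-s}.
\]
By Proposition~\ref{prop-run}(a), its contribution to $W_k$ is at most $Cy^{-s}/\log N$. It is also at most $N$. Its expectation is therefore at most
\[
C\int_0^1\min\Bigl\{N,\frac{y^{-s}}{\log N}\Bigr\}\,dy\le C\min\{1,U^{-1}\}.
\]
This proves~\eqref{eq-W}, and hence the theorem.\qed

\section{Examples: Optimality of the rates}\label{sec-opt}

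Take $d=1$, $a(x,y)=y$, and a fixed intermittent map $T_g$. This is an instance of both~\eqref{eq-skew} and~\eqref{eq-FC}. With $\bar y=\int y\,d\nu_g$, we have $\z\ge\eps\max_{n\le N}|\sum_{j<n}(y_j-\bar y)|$.

\begin{prop}\label{prop-opt}
(a) If $g=1/p<1$, then $|\z|_{L^q(m)}\ge c\cR_{p,q}(\eps)$ for all $q\ge1$ and small $\eps$. The same holds in $L^q(\nu_g)$.

(b) If $g=1$, then $|\z|_{L^1(m)}\ge c/\log\eps^{-1}$ for small $\eps$.
\end{prop}

So the four rates in Theorem~\ref{thm-FC}(a) are attained, as are those in Theorem~\ref{thm-FC}(b) and the weak order case of Theorem~\ref{thm-NUE}. Since $T_{1/p'}$ has order $p$ for every $p'>p$, the exponent $\kappa(p,q)$ cannot be increased for families of order $p$ either.

\begin{proof}
Let $y_0$ be uniformly distributed, and define $\tau_k,t_k,\cF_k$ as in Section~\ref{sec-FC}. By~\eqref{eq-tail}, $\bP(\tau_k>n|\cF_k)\asymp n^{-1/g}$.

(a) Since $\nu_g\ge cm$, it suffices to consider $m$. We use the familiar effect of one long excursion, cf.~\cite[Section~1]{GM14}. For $N^{1/p}\le n\le N/2$, the events
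\[
A_k=\{\tau_0,\dots,\tau_{k-1}\le n,\ t_k\le N/2\}\cap\{\tau_k>n\}
\]
are disjoint. If $k\le c_1N$ with $c_1$ small, then the first set has probability at least $1-Ckn^{-p}-Ck/N\ge\frac12$. So $\bP(A_k)\ge cn^{-p}$.

On $A_k$, Proposition~\ref{prop-run}(b) gives $\sum_{t_k\le j<t_k+n}y_j\le C$, whence $2\z\ge\eps(n\bar y-C)$. Since $\bar y>0$, we obtain $m(\z\ge c\eps n)\ge cNn^{-p}$, and so
\[
\int\z^q\,dm\ge c\eps^qN\int_{N^{1/p}}^{N/2}t^{q-1-p}\,dt.
\]
This is the required bound if $p<2$ or $q>2p-2$.

Otherwise, we use the central limit theorem for $\sum_{j<N}(y_j-\bar y)$. It holds with normalisation $N^{1/2}$ for $p>2$, and with normalisation $(N\log N)^{1/2}$ and nonzero variance for $p=2$; see~\cite{Gouezel04}. The limit is the same under $m$ as under $\nu_g$~\cite{Zweimuller07}.

The variance is also nonzero for $p>2$. Indeed, by~\cite[Section~2]{KKM18}, the induced observable is the sum of a martingale part and a bounded coboundary, and the variance vanishes only if the martingale part does. But the induced observable equals $-\bar y\tau+O(1)$, which is unbounded. Hence $|\z|_1\ge c\cR_{p,1}(\eps)=c\cR_{p,q}(\eps)$.

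(b) Now $\bar y=0$, and each complete block contributes at least $\frac12$ to $\sum y_j$. We have
\[
\bP(t_k>N)\le N^{-1}\sum_{l<k}\E\min\{\tau_l,N\}\le CkN^{-1}\log N.
\]
This is at most $\frac12$ for $k=[c_1N/\log N]$ with $c_1$ small. So $|\z|_1\ge\eps k/4$.
\end{proof}

\section{Counterexample for general fully coupled families}\label{sec-counter}

Theorem~\ref{thm-NUE} does not survive full coupling, even if the maps and their invariant measures are Lipschitz in the slow variable. The example below creates a small trap at a fixed turning point, an idea that goes back to Keller's W-shaped maps~\cite{Keller82}.

Let $T:[0,e]\to[0,1]$ be continuous, and affine between the points $0,\frac13,\frac23,1,e$, with
\[
T(0)=T(\tfrac23)=0,\qquad T(\tfrac13)=T(1)=1,\qquad T(y)=\tfrac12(3-y)\ \text{ for }y\ge1.
\]
For $x=(x^1,x^2)\in\R^2$, let $s=s(x)$ be the point of $[0,1]$ nearest to $x^1$. On $M=[0,1]$ with Lebesgue measure $m$, define
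\[
T_xy=e^{-s}T(e^sy),\qquad a(x,y)=(1,\ e^sy-\tfrac12).
\]
Both are jointly Lipschitz. The map $T_x$ is nonsingular and sends $M$ onto $Y_x=[0,e^{-s}]$. It satisfies (1)--(4) with $\tau=1$, $\lambda=3$ and no distortion. So the $T_x$ form a uniform family of every order. The measure $\nu_x$ is uniform on $Y_x$, hence Lipschitz in total variation, and $\bar a=(1,0)$.

\begin{prop}\label{prop-counter}
For the system $x_{n+1}=x_n+\eps a(x_n,y_n)$, $y_{n+1}=T_{x_n}y_n$ with $x_0=0$,
\[
\liminf_{\eps\to0}\int\z\,dm\ge\frac1{2e}.
\]
\end{prop}

\begin{proof}
We have $x_n^1=n\eps$. For $n<N$, the variables $\hat y_n=e^{n\eps}y_n$ satisfy $\hat y_{n+1}=e^\eps T(\hat y_n)$. This map sends $(1,e^\eps]$ into itself, because $e^\eps(3-e^\eps)/2>1$.

Since $T$ preserves Lebesgue measure on $[0,1]$, the law of $\hat y_n$ restricted to $[0,1]$ is $e^{-n\eps}m$. The remaining mass lies above $1$. Therefore
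\[
\int x_N^2\,dm=\eps\sum_{n<N}\int(\hat y_n-\tfrac12)\,dm\ge\frac\eps2\sum_{n<N}(1-e^{-n\eps})\longrightarrow\frac1{2e},
\]
whereas the second coordinate of $X$ vanishes.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem-rho}}\label{sec-app}

Linear response on compact subsets of $g\in(0,1)$ is due to Baladi \& Todd~\cite{BT16} and Korepanov~\cite{Korepanov16}. The response at $g=1$ is studied by Arima~\cite{Arima26}. We need estimates that are uniform across $g=1$, so we include a proof, without claiming novelty.

Let $H_n$ be the inverse branch of $F_g$ with word $0^{n-1}1$, and let $J_n=H_n'\le\frac12$. These are smooth in $(g,y)\in[\gamma_-,\gamma_+]\times[0,1]$. We use the abstract result~\cite[Theorem~2.1 and Remark~2.2]{Korepanov16}. It states that $h_g$ is continuously differentiable in $g$, with $\partial_gh_g$ uniformly bounded, provided there are $c_n\ge1$ such that, uniformly in $g$,
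\begin{equation}\label{eq-Kor}
\begin{gathered}
|J_n'|+|J_n''|\le CJ_n,\qquad|\partial_gH_n|\le c_n,\\
|\partial_gJ_n|+|\partial_gJ_n'|\le c_nJ_n,\qquad\sum_nc_n|J_n|_\infty\le C.
\end{gathered}
\end{equation}

Take $c_n=C\log^2(2+n)$. The bounds on $J_n'$, $\partial_gH_n$ and $\partial_gJ_n$ come from Lemma~\ref{lem-dist}. The sum is at most $C\int\log^2(2+\tau)\,dm\le C$ by~\eqref{eq-tail}.

For the second derivatives, \eqref{eq-e0} and~\eqref{eq-e1} give
\[
-\partial_y\log J_n=\sum_{j\le n-2}\frac{g(1+g)u_j}{1+(1+g)u_j}\,e_j,\qquad
e_j=\frac1{1+y}\prod_{i=j}^{n-2}(1+\hat u_i)^{-1}.
\]
The terms are positive and have bounded sum, so it suffices to bound their logarithmic derivatives. In $y$, these are $O(1+\sum_iu_ie_i)=O(1)$. In $g$, Lemma~\ref{lem-dist}(a) gives $\partial_g\log u_i=O(1+|\log y_i|)$. By Proposition~\ref{prop-run}(b,c), the logarithmic derivatives in $g$ are therefore $O(\log^2(2+n))$. This proves~\eqref{eq-Kor}.

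\vspace{1ex}\noindent\emph{Part (a).}
Let $E$ be the inverse of the left branch of $T_g$. By definition,
\[
\rho_g(y)=\sum_{\ell\ge0}h_g(E^\ell y)\,(E^\ell)'(y).
\]
The intervals $E^\ell(Ey,y]$ partition $(0,y]$. Since $Ey\ge y/2$, Lemma~\ref{lem-dist}(b) shows that the $\ell$th interval has length comparable to $(y-Ey)(E^\ell)'(y)\asymp y^{1+g}(E^\ell)'(y)$. As $h_g\asymp1$, we obtain $\rho_g(y)\asymp y^{-g}$.

By Lemma~\ref{lem-dist}(a), the logarithmic derivative in $g$ of the $\ell$th term is $O(\log^2(2+\ell))$. By Proposition~\ref{prop-run}(b), $\log(2+\ell)\le C(1+|\log t|)$ for $t$ in the $\ell$th interval. Hence
\[
|\partial_g\rho_g(y)|\le Cy^{-1-g}\int_0^y(1+|\log t|)^2\,dt\le Cy^{-g}(1+|\log y|)^2.
\]

\noindent\emph{Part (b).}
For $g<1$, put $Z(g)=\int\rho_g\,dm\asymp(1-g)^{-1}$. We have $Z(g)=\sum_{n\ge0}\int_0^{E^n1}h_g\,dm$ and $E^n1\asymp(1+n)^{-1/g}$. So Lemma~\ref{lem-dist}(a) gives
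\[
|Z'(g)|\le C\sum_{n\ge0}(1+n)^{-1/g}\log(2+n)\le C(1-g)^{-2}.
\]
Let $A(x,g)=\int(a(x,y)-a(x,0))\rho_g(y)\,dy$. By part~(a), $A$ and $\partial_gA$ are bounded for $g<1$. Therefore
\[
\int a(x,\cdot)\,d\nu_g-a(x,0)=\frac{A(x,g)}{Z(g)}
\]
is $O(1-g)$ and has bounded derivative in $g<1$. The left-hand side vanishes for $g\ge1$. Thus $\int a(x,\cdot)\,d\nu_g$ is Lipschitz in $g$ on all of $[\gamma_-,\gamma_+]$. It is clearly $L$-Lipschitz in $x$, and part~(b) follows.\qed

\begin{thebibliography}{99}

\bibitem{Anosov60} D.~V. Anosov. Averaging in systems of ordinary differential equations with rapidly oscillating solutions. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{24} (1960) 721--742.

\bibitem{Arima26} Y. Arima. Linear response asymmetry between SRB and physical measures for families of intermittent maps with a transition point. Preprint, arXiv:2604.02750.

\bibitem{BT16} V. Baladi and M. Todd. Linear response for intermittent maps. \emph{Comm. Math. Phys.} \textbf{347} (2016) 857--874.

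\bibitem{Burkholder73} D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} \textbf{1} (1973) 19--42.

\bibitem{DM15} J. Dedecker and F. Merlev\`ede. Moment bounds for dependent sequences in smooth Banach spaces. \emph{Stochastic Process. Appl.} \textbf{125} (2015) 3401--3429.

\bibitem{DL18} J. De Simoi and C. Liverani. Limit theorems for fast-slow partially hyperbolic systems. \emph{Invent. Math.} \textbf{213} (2018) 811--1016.

\bibitem{Dolgopyat05} D. Dolgopyat. Averaging and invariant measures. \emph{Mosc. Math. J.} \textbf{5} (2005) 537--576.

\bibitem{Gouezel04} S. Gou\"ezel. Central limit theorem and stable laws for intermittent maps. \emph{Probab. Theory Related Fields} \textbf{128} (2004) 82--122.

\bibitem{GM14} S. Gou\"ezel and I. Melbourne. Moment bounds and concentration inequalities for slowly mixing dynamical systems. \emph{Electron. J. Probab.} \textbf{19} (2014), no.~93.

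\bibitem{Keller82} G. Keller. Stochastic stability in some chaotic dynamical systems. \emph{Monatsh. Math.} \textbf{94} (1982) 313--333.

\bibitem{Khasminskii66} R.~Z. Khasminskii. On stochastic processes defined by differential equations with a small parameter. \emph{Theory Probab. Appl.} \textbf{11} (1966) 211--228.

\bibitem{Kifer04} Y. Kifer. Averaging principle for fully coupled dynamical systems and large deviations. \emph{Ergodic Theory Dynam. Systems} \textbf{24} (2004) 847--871.

\bibitem{Korepanov16} A. Korepanov. Linear response for intermittent maps with summable and nonsummable decay of correlations. \emph{Nonlinearity} \textbf{29} (2016) 1735--1754. arXiv:1508.06571.

\bibitem{KKM17} A. Korepanov, Z. Kosloff and I. Melbourne. Averaging and rates of averaging for uniform families of deterministic fast-slow skew product systems. \emph{Studia Math.} \textbf{238} (2017) 59--89. arXiv:1509.06772.

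\bibitem{KKM18} A. Korepanov, Z. Kosloff and I. Melbourne. Martingale-coboundary decomposition for families of dynamical systems. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{35} (2018) 859--885.

\bibitem{KKM19} A. Korepanov, Z. Kosloff and I. Melbourne. Explicit coupling argument for nonuniformly hyperbolic transformations. \emph{Proc. Roy. Soc. Edinburgh Sect.~A} \textbf{149} (2019) 101--130. arXiv:1602.03795.

\bibitem{KL21} A. Korepanov and J. Lepp\"anen. Loss of memory and moment bounds for nonstationary intermittent dynamical systems. \emph{Comm. Math. Phys.} \textbf{385} (2021) 905--935.

\bibitem{LS16} J. Lepp\"anen and M. Stenlund. Quasistatic dynamics with intermittency. \emph{Math. Phys. Anal. Geom.} \textbf{19} (2016), no.~8.

\bibitem{LSV99} C. Liverani, B. Saussol and S. Vaienti. A probabilistic approach to intermittency. \emph{Ergodic Theory Dynam. Systems} \textbf{19} (1999) 671--685.

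\bibitem{McLeish75} D.~L. McLeish. A maximal inequality and dependent strong laws. \emph{Ann. Probab.} \textbf{3} (1975) 829--839.

\bibitem{Pene02} F. P\`ene. Averaging method for differential equations perturbed by dynamical systems. \emph{ESAIM Probab. Statist.} \textbf{6} (2002) 33--88.

\bibitem{Phalempin24} M. Phalempin. Slow-fast systems in infinite measure, with or without averaging. Preprint, arXiv:2408.03009.

\bibitem{Zweimuller07} R. Zweim\"uller. Mixing limit theorems for ergodic transformations. \emph{J. Theoret. Probab.} \textbf{20} (2007) 1059--1071.

\end{thebibliography}

\end{document}
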